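\documentclass[12pt]{article}
\usepackage[a4paper,scale=.75,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ci}{\mathcal C}
\newcommand{\cCVF}{\mathrm{cCVF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Optimal Radii and the Critical Covered Volume Fraction in Boolean Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how little of space a Poisson Boolean model with random radii can cover and still percolate. Constant radii were conjectured to be the best choice, and Gou\'er\'e and Marchand (2016) disproved this in sufficiently high dimensions. We show that the conjecture fails in every dimension $d\ge4$, for balls and for every other centrally symmetric convex shape, and that for cubes it fails already when $d=3$. In all these cases no radius distribution is optimal. In addition, we determine the infimum of the critical covered volume fraction for balls up to a factor polynomial in $d$. It is $3^{-d}d^{O(1)}$, as against $2^{-d}$ for constant radii.
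\end{abstract}

\section{Introduction}

This paper is concerned with the covered volume fraction in the Poisson Boolean model of continuum percolation. The model goes back to Gilbert (1961), and Meester and Roy (1996) is the standard reference. The covered volume fraction is of interest because it is unchanged by scaling, so that it allows us to compare models whose shapes have different sizes. Ghosh and Roy (2018) asked how far this quantity governs criticality in confetti and Voronoi percolation. They found that, with random sizes, its critical value there can be pushed towards $0$ or $1$. In the Boolean model it cannot be pushed towards $0$, and the problem is to find how small it can be and which radii make it smallest.

We begin with the model. Let $d\ge2$ and let $K\subset\R^d$ be a compact convex set with non-empty interior and $K=-K$. We write $\|\cdot\|$ for the norm with unit ball $K$, $|\cdot|$ for the Euclidean norm, $\ell$ for Lebesgue measure and $v_d$ for the volume of the Euclidean unit ball. For $\lambda>0$, let
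\begin{itemize}
\item[(i)] $\Pc=(X_1,X_2,\ldots)$ be a Poisson process on $\R^d$ with intensity $\lambda$,
\item[(ii)] $\rho_1,\rho_2,\ldots$ be i.i.d.\ copies of a positive random variable $\rho$, independent of $\Pc$.
\end{itemize}
We call $X_i+\rho_iK$ the grain with centre $X_i$ and radius $\rho_i$, and we write $\Ci$ for the union of the grains. The model $(\Pc,\lambda,\rho)$ \emph{percolates} if $\Ci$ has an unbounded connected component with positive probability. Let
\[
\lambda_c(\rho):=\inf\{\lambda:(\Pc,\lambda,\rho)\text{ percolates}\}.
\]

\begin{assumption}\label{ass}
All radius distributions in this paper satisfy $\E[\rho^d]<\infty$.
\end{assumption}

Without this assumption $\Ci=\R^d$ almost surely. With it, every bounded set meets finitely many grains, and $0<\lambda_c(\rho)<\infty$ (see Gou\'er\'e (2008), and note that $K$ lies between two balls). The covered volume fraction is
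\[
\E\big[\ell(\Ci\cap[0,1]^d)\big]=1-e^{-\eta},\qquad\text{where }\eta=\eta(\lambda,\rho):=\lambda\,\ell(K)\,\E[\rho^d].
\]
We call $\eta$ the \emph{volume density}. It is additive when independent models are superposed. The critical covered volume fraction is
\[
\cCVF(\rho):=1-e^{-\eta_c(\rho)},\qquad \eta_c(\rho):=\eta(\lambda_c(\rho),\rho).
\]
By scaling, $\cCVF(a\rho)=\cCVF(\rho)$ for every constant $a>0$.

The earlier work concerns Euclidean balls. Kert\'esz and Vicsek (1982) conjectured that $\cCVF(\rho)$ is the same for all bounded $\rho$. Meester, Roy and Sarkar (1994) disproved this by finding a two-valued $\rho$ with $\cCVF(\rho)>\cCVF(1)$, and their proof suggested that
\begin{equation}\label{conj}
\cCVF(\rho)\ge\cCVF(1)\quad\text{for every }\rho.
\end{equation}
This conjecture is supported by heuristic arguments in all dimensions (Dhar (1997)), and by the simulations of Quintanilla and Ziff (2007) for $d=2$ and of Consiglio, Baker, Paul and Stanley (2003) for $d=3$. It follows from Menshikov, Popov and Vachkovskaia (2001) that $\sup_\rho\cCVF(\rho)=1$, and from Gou\'er\'e (2008) that $\inf_\rho\cCVF(\rho)>0$. Finally, Gou\'er\'e and Marchand (2016) asked for the distributions attaining this infimum, and proved by an asymptotic argument that \eqref{conj} is false when $d$ is large enough.

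Our first result shows that \eqref{conj} is false from dimension four onwards, and that in these dimensions there is no optimal distribution.

\begin{theorem}\label{th:low}
Suppose that $d\ge4$, or that $d=3$ and $K$ is a polytope. For every $\rho$ there is a $\rho'$ with
\[
\cCVF(\rho')<\cCVF(\rho).
\]
If $\rho$ is constant, then $\rho'$ may be chosen to take two values.
\end{theorem}

\begin{cor}\label{cor:generic}
For $d=3$, the shapes $K$ for which \eqref{conj} fails form an open dense set, in the Hausdorff metric, of the centrally symmetric convex bodies.
\end{cor}

The proof adds a dust of very small grains to the model. Meester, Roy and Sarkar (1994) and Ghosh and Roy (2018) use dust to add volume without adding connections. We use a much thinner dust for the opposite purpose. Closing all gaps of width $\varepsilon$ between the grains lowers the critical intensity by an amount of order $\varepsilon$. Two nearly touching balls face each other over an area of order $\varepsilon^{(d-1)/2}$, so a dust of volume density of order $\varepsilon^{(d-1)/2}$ is enough to bridge such gaps. This cost is negligible in comparison with the gain when $d>3$.

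\begin{remark}
For Euclidean balls in $\R^3$ the cost and the gain are of the same order. We do not settle \eqref{conj} for this case or in the plane.
\end{remark}

We next turn to the value of the infimum for Euclidean balls. Penrose (1996) showed that $\cCVF(1)\sim2^{-d}$ as $d\to\infty$. Gou\'er\'e and Marchand (2018) found a variational formula for the exponential rate when there are two radii with a fixed ratio and comparable volume densities. For the ratio $4$ it gives the upper bound $5^{-d/2+o(d)}$. We obtain the rate over all distributions.

\begin{theorem}\label{th:high}
Let $K$ be the Euclidean unit ball. There is an absolute constant $C$ such that, for every $d\ge2$,
\[
\frac{3^{-d}}{300\,(d+2)^2}\le\inf_\rho\cCVF(\rho)\le C\,d^3\,3^{-d}.
\]
In particular, $\big(\inf_\rho\cCVF(\rho)\big)^{1/d}\to1/3$ as $d\to\infty$.
\end{theorem}

Since $\eta-\eta^2/2\le1-e^{-\eta}\le\eta$, the theorem is a consequence of the next two propositions, in both of which $K$ is the Euclidean unit ball. The first is stronger than we need, as it constrains the volume density only one scale at a time.

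\begin{prop}\label{prop:sub}
The model $(\Pc,\lambda,\rho)$ does not percolate if
\begin{equation}\label{octave}
\eta^*:=\sup_{t>0}\lambda v_d\,\E\big[\rho^d\,1_{\{t\le\rho\le2t\}}\big]\le\frac{3^{-d}}{288\,(d+2)^2}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:super}
There is an absolute constant $C$ such that, for every $d\ge2$, some model $(\Pc,\lambda,\rho)$ with $\rho$ bounded and $\eta(\lambda,\rho)\le Cd^33^{-d}$ percolates.
\end{prop}

To prove Proposition~\ref{prop:super} we place a ball in the gap between two balls, then a ball in each of the two new gaps, and so on. Joining large balls through smaller ones is the mechanism of Gou\'er\'e and Marchand (2016, 2018), and binary gap filling is familiar from long-range percolation (Biskup (2004)). We measure gaps by the inversive distance, which reduces the construction to the iteration of one real map. The number $3$ is the parameter at which this map acquires a fixed point (Remark~\ref{rem:three}).

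Proposition~\ref{prop:sub} says that no other way of forming paths does better. We decompose a path according to its record radii and then by a binary tree, as Gracar, L\"uchtrath and M\"orters (2021) do for weight-dependent random connection models. The sharp rate comes from stopping the decomposition at inversive distance $2$ and from an inequality for three balls (Lemma~\ref{lem:three}).

Section~\ref{sec:aux} collects the tools we use. The three sections after it prove Theorem~\ref{th:low} and the two propositions, and the inequality for three balls is verified in the appendix.

\section{Auxiliary results}\label{sec:aux}

We identify a grain with the pair $(x,r)$ of its centre and radius, so that the grains form a Poisson process on $\R^d\times(0,\infty)$. The first two results below are in Chapters 4 and 19 of Last and Penrose (2018), and the third follows from Liggett, Schonmann and Stacey (1997).

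\medskip\noindent\textbf{Mecke's formula:}
\textit{For a Poisson process with intensity measure $\nu$ and a measurable set $A$ of $n$-tuples, the expected number of $n$-tuples of distinct points of the process which lie in $A$ is $\nu^{\otimes n}(A)$.}

\medskip\noindent\textbf{Russo's formula:}
\textit{Let $\Xi$ be a Poisson process with intensity measure $\lambda\nu$, where $\nu$ is finite, and let $A$ be an increasing event, which may also involve independent randomness. Then}
\[
\frac{d}{d\lambda}\P(\Xi\in A)=\int\P\big(\Xi\notin A,\ \Xi\cup\{z\}\in A\big)\,\nu(dz).
\]

\noindent\textbf{Dependent percolation:}
\textit{For each $k$ there is $p_k<1$ such that every $k$-dependent bond percolation on $\Z^2$, with each edge open with probability at least $p_k$, has an infinite open path with positive probability.}

\begin{defn}
The \textbf{inversive distance} between two Euclidean balls $B_1=(x_1,r_1)$ and $B_2=(x_2,r_2)$ is
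\[
I(B_1,B_2):=\frac{|x_1-x_2|^2-r_1^2-r_2^2}{2r_1r_2}.
\]
If $x_1\ne x_2$, the line through $x_1$ and $x_2$ is the \textbf{axis} of the two balls.
\end{defn}

The balls intersect if and only if $I\le1$, and one contains the other if and only if $I\le-1$.

\begin{lemma}\label{lem:lens}
Let $\Lambda$ be the intersection of two closed Euclidean balls with distinct centres. If every point of $\Lambda$ is within distance $h$ of their axis, then $\ell(\Lambda)\le v_dh^d$.
\end{lemma}

\begin{proof}
Let the balls be $(x_1,R_1)$ and $(x_2,R_2)$, let $D=|x_1-x_2|$, and assume $\Lambda\neq\emptyset$. For $c\in[0,1]$,
\[
c|z-x_1|^2+(1-c)|z-x_2|^2=|z-cx_1-(1-c)x_2|^2+c(1-c)D^2.
\]
Hence $\Lambda$ lies in a ball whose squared radius is
\[
cR_1^2+(1-c)R_2^2-c(1-c)D^2=\max_{0\le\tau\le D}\big[c(R_1^2-\tau^2)+(1-c)(R_2^2-(D-\tau)^2)\big].
\]
The bracket is linear in $c$ and concave in $\tau$. By the minimax theorem, the minimum of this squared radius over $c$ equals $\max_\tau\min\{R_1^2-\tau^2,\,R_2^2-(D-\tau)^2\}$. This is the squared distance from the axis of a point of $\Lambda$, so it is at most $h^2$.
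\end{proof}

\section{Proof of Theorem~\ref{th:low}}

Write $\lambda_c$ and $\eta_c$ for $\lambda_c(\rho)$ and $\eta_c(\rho)$. After scaling we may assume that
\begin{equation}\label{tail}
\E\big[\rho^d1_{\{\rho>1\}}\big]\le\tfrac14\E[\rho^d],
\end{equation}
and that $\rho=1$ if $\rho$ is constant. In this section constants may depend on $d$, $K$ and the law of $\rho$. Let $\nu$ be the product of $\ell$ and the law of $\rho$. For $\varepsilon\in(0,1/2)$ put
\[
\lambda_1:=\lambda_c(1+\varepsilon)^{-d}+\varepsilon^2,\qquad n_\varepsilon:=\frac{d\,\eta_c}{4\cdot2^d\,\ell(K)}\,\varepsilon^{1-d}.
\]
For $\lambda\in[\lambda_c/2,2\lambda_c]$ we take three independent Poisson processes of grains.
\begin{itemize}
\item[(i)] The \emph{small} grains have intensity measure $\lambda\nu$ restricted to radii at most $1$.
\item[(ii)] The \emph{large} grains are sampled from $\lambda_1\nu$ restricted to radii greater than $1$, and their radii are then multiplied by $1+2\varepsilon$.
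\item[(iii)] The \emph{dust} has intensity $n_\varepsilon$ and radius $2\varepsilon$. Its volume density is $d\eta_c\varepsilon/4$.
\end{itemize}
Two small grains $(x,r)$ and $(y,s)$ form a \emph{near pair} if
\[
r+s<\|x-y\|\le(1+\varepsilon)(r+s).
\]
A near pair is \emph{bridged} if some dust grain meets both its members, and \emph{broken} otherwise. In the norm $\|\cdot\|$, the centres of a near pair are at distance at most $3$, and a bridging grain is centred within distance $2$ of each of them.

For $\sigma\in[0,1]$ let $G_\sigma$ be the following graph on the small and large grains. Intersecting pairs and bridged pairs are always edges, and each broken pair is an edge independently with probability $\sigma$. Let $A_N$ be the event that a path of $G_\sigma$ leads from a grain meeting $K$ to a grain not contained in $NK$, and let $\theta_N(\lambda,\sigma):=\P(A_N)$. Finally, let $Y_w$ be the number of broken pairs having a member centred in $w+K$, and let $q_\varepsilon$ be the value of $\E[Y_0]$ at $\lambda=2\lambda_c$.

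We need two lemmas. The first is a differential inequality of the kind introduced by Aizenman and Grimmett (1991); see Franceschetti, Penrose and Rosoman (2011) for their method in the continuum. What matters here is that its coefficient is proportional to $q_\varepsilon$.

\begin{lemma}\label{lem:diff}
The function $\theta_N$ is continuously differentiable. There is a constant $C_0$, independent of $N$ and $\varepsilon$, such that on $[\lambda_c/2,2\lambda_c]\times[0,1]$,
\[
\frac{\partial\theta_N}{\partial\sigma}\le C_0\,q_\varepsilon\,\frac{\partial\theta_N}{\partial\lambda}.
\]
\end{lemma}

\begin{lemma}\label{lem:broken}
Under the hypotheses of Theorem~\ref{th:low}, $q_\varepsilon=o(\varepsilon)$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:low} using Lemmas~\ref{lem:diff} and~\ref{lem:broken}]
Take $\lambda=\lambda_1$. Consider two grains whose radii, before the enlargement in (ii), are $r\ge s$, and whose centres are at distance at most $(1+\varepsilon)(r+s)$. If $r\le1$, they are adjacent in $G_1$ by definition. If $r>1$, they are adjacent because $(1+\varepsilon)(r+s)\le(1+2\varepsilon)r+s$. So $G_1$ contains the intersection graph of the model $(\Pc,\lambda_1,(1+\varepsilon)\rho)$. This model has critical intensity $\lambda_c(1+\varepsilon)^{-d}<\lambda_1$, and therefore
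\[
\inf_N\theta_N(\lambda_1,1)>0.
\]
Let $\lambda_2:=\lambda_1+C_0q_\varepsilon$. By Lemma~\ref{lem:broken}, $\lambda_2=\lambda_c(1-d\varepsilon+o(\varepsilon))$. For small $\varepsilon$, Lemma~\ref{lem:diff} shows that $\theta_N$ is non-decreasing along the segment from $(\lambda_1,1)$ to $(\lambda_2,0)$. Hence $\inf_N\theta_N(\lambda_2,0)>0$. The events $A_N$ decrease and finitely many grains meet $K$, so at $\lambda=\lambda_2$ the graph $G_0$ has an unbounded cluster with positive probability.

Grains which are adjacent in $G_0$ either intersect or meet a common dust grain. Thus the superposition of (i), (ii) and (iii) percolates. It is a Boolean model with some radius distribution $\rho'$. By \eqref{tail} and $\lambda_1\le\lambda_2$, its volume density is at most
\[
\eta_c\,\frac{\lambda_2}{\lambda_c}\Big(1+\frac{(1+2\varepsilon)^d-1}{4}\Big)+\frac{d\eta_c\varepsilon}{4}
=\eta_c\Big(1-\frac{d\varepsilon}{4}+o(\varepsilon)\Big).
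\]
Hence $\eta_c(\rho')<\eta_c(\rho)$ for small $\varepsilon$. If $\rho=1$ there are no large grains, and $\rho'$ takes the values $1$ and $2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Symmetric polytopes are dense. If $a^{-1}K\subseteq K'\subseteq aK$, then by monotonicity and scaling the values of $\eta_c(\rho)$ for $K$ and $K'$ differ by a factor at most $a^{2d}$, for every $\rho$. So a strict inequality $\eta_c(\rho)<\eta_c(1)$ for $K$ persists in a neighbourhood of $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
A path may be stopped at its first grain not contained in $NK$, so $A_N$ involves only those small grains which are centred in $(N+3)K$. Given that there are $j$ of these, the probability of $A_N$ is a polynomial in $\sigma$ whose derivative is at most $j^2$. Summing against the Poisson weights shows that $\theta_N$ is continuously differentiable. Also, $\partial\theta_N/\partial\sigma$ is the expected number of broken pairs which are \emph{pivotal}, meaning that $A_N$ occurs if the pair is an edge and fails if it is not.

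For $w\in\R^d$, let $F_w$ be the event that
\begin{itemize}
\item[(a)] $A_N$ fails after the small grains centred in $w+6K$ are deleted, and
\item[(b)] $A_N$ occurs if the set $w+9K$ is then added as an extra grain, adjacent to all the grains it meets.
\end{itemize}
Suppose that a pair counted by $Y_w$ is pivotal. The deletion removes this pair, so (a) holds. With the pair present there is a path realising $A_N$, and it visits a deleted grain. Every deleted grain is contained in $w+9K$, and each of its neighbours meets $w+9K$. So we may replace the part of the path from its first to its last deleted grain by the extra grain, and (b) holds.

The variable $Y_w$ is determined by the small grains centred in $w+4K$ and the dust centred in $w+3K$. The event $F_w$ involves neither the small grains centred in $w+6K$ nor the dust centred in $w+4K$. They are therefore independent. Each broken pair is counted by $Y_w$ for a set of $w$ of measure at least $\ell(K)$, and so
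\begin{equation}\label{dsigma}
\frac{\partial\theta_N}{\partial\sigma}\le\frac1{\ell(K)}\int\E\big[Y_w1_{F_w}\big]\,dw\le\frac{q_\varepsilon}{\ell(K)}\int\P(F_w)\,dw.
\end{equation}

Choose $r_0>0$ with $\P(r_0\le\rho\le1)>0$. Partition $9K$ into sets $Q_1,\ldots,Q_M$ of positive volume and $\|\cdot\|$-diameter at most $r_0$, and put $T_i:=(w+Q_i)\times[r_0,1]$. Let $\Xi_0$ be the process of small grains. If $\Xi_{i-1}$ has a point in $T_i$, let $\Xi_i:=\Xi_{i-1}$. Otherwise obtain $\Xi_i$ by adding a point with law $\nu(\cdot\cap T_i)/\nu(T_i)$. Any new broken pairs are made edges independently with probability $\sigma$. The sets $T_i$ are disjoint, so the law of each $\Xi_i$ has density at most
\[
\prod_{j=1}^M\Big(1+\frac{1}{\lambda\nu(T_j)}\Big)\le C
\]
with respect to the law of $\Xi_0$.

A grain in $T_i$ covers $w+Q_i$. Hence $\Xi_M$ contains $M$ grains which are centred in the connected set $w+9K$ and cover it. They form a connected subgraph, which can take the place of the extra grain in (b). Thus, if $F_w$ occurs and no small grain is centred in $w+6K$, then $A_N$ fails for $\Xi_0$ and occurs for $\Xi_M$. It follows that
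\begin{align*}
e^{-2\lambda_c\ell(6K)}\,\P(F_w)&\le\sum_{i=1}^M\P(\Xi_{i-1}\notin A_N,\ \Xi_i\in A_N)\\
&\le C'\int_{(w+9K)\times(0,1]}\P\big(\Xi_0\notin A_N,\ \Xi_0\cup\{z\}\in A_N\big)\,\nu(dz).
\end{align*}
Integrating over $w$ and using Russo's formula gives $\int\P(F_w)\,dw\le C''\,\partial\theta_N/\partial\lambda$. Together with \eqref{dsigma}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:broken}]
A near pair $(0,r)$, $(y,s)$ is broken with probability $e^{-n_\varepsilon V}$, where $V$ is the volume of
\[
\Lambda:=(r+2\varepsilon)K\cap\big(y+(s+2\varepsilon)K\big).
\]
Let $\gamma$ be the finite measure on $\partial K$ for which $dy=a^{d-1}\,da\,\gamma(d\xi)$ in the polar coordinates $y=a\xi$. Write $y=(r+s)(1+\varepsilon\tau)\xi$ with $0<\tau\le1$. By Mecke's formula,
\[
\frac{q_\varepsilon}{\varepsilon}\le C\int_{(0,1]^2}\int_{\partial K}\int_0^1e^{-n_\varepsilon V}\,d\tau\,\gamma(d\xi)\,\P(\rho\in dr)\,\P(\rho\in ds).
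\]
By bounded convergence, it suffices to show that $\varepsilon^{1-d}V\to\infty$ for fixed $r,s,\tau$ and $\gamma$-almost every $\xi$. In the rest of the proof, constants may depend on these four quantities.

By Alexandrov's theorem a convex function has a second-order Taylor expansion almost everywhere. By homogeneity, the norm has one at $\gamma$-almost every $\xi$. Let $H$ be the kernel of its derivative at such a point. Then $\xi\notin H$ and
\begin{equation}\label{taylor}
\|\xi+w\|\le1+C|w|^2\quad\text{for all small }w\in H.
\end{equation}
Let $g:=(r+s)\varepsilon\tau\le2\varepsilon$ be the width of the gap. For $|b|\le\varepsilon/2$ and $w\in H$, put
\[
z=(r+g/2+b)\xi+w,\qquad\text{so that}\qquad y-z=(s+g/2-b)\xi-w.
\]
The coefficients of $\xi$ are within $3\varepsilon/2$ of $r$ and $s$ respectively. By \eqref{taylor} and homogeneity, $z\in\Lambda$ whenever $|w|\le c\sqrt\varepsilon$ and $\varepsilon$ is small. Hence $V\ge c\,\varepsilon^{(d+1)/2}$, and $\varepsilon^{1-d}V\ge c\,\varepsilon^{(3-d)/2}\to\infty$ for $d\ge4$.

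If $K$ is a polytope, then almost every $\xi$ lies in the relative interior of a facet, and $\|\xi+w\|=1$ for small $w\in H$. We may then allow $|w|\le c$. So $V\ge c\,\varepsilon$, and $\varepsilon^{1-d}V\to\infty$ for $d\ge3$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sub}}

From now on the grains are Euclidean balls. In this section their intensity measure is denoted by $\nu=\ell\otimes\mu$, where $\mu$ is $\lambda$ times the law of $\rho$. Let
\[
u(x):=\begin{cases}1&\text{if }x\le2,\\[2pt] \dfrac{27}{(x+1)(x+7)}&\text{if }x\ge2.\end{cases}
\]
This function is continuous and non-increasing. The proof rests on the following inequality, which is verified in the appendix.

\begin{lemma}\label{lem:three}
Let $B_1=(x_1,r_1)$ and $B_2=(x_2,r_2)$ satisfy $J:=I(B_1,B_2)\ge2$, and let $Z=(z,t)$ be a ball with $t\le s:=\min\{r_1,r_2\}$. Let $h$ be the distance from $z$ to the axis of $B_1$ and $B_2$, and let $u_i:=u(I(B_i,Z))$. Then
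\begin{align}
h^2\,u_1u_2&\le9\,t^2\,u(J),\label{three1}\\
\min\{u_1,u_2\}&\le432\,(t/s)^2\,u(J).\label{three2}
\end{align}
\end{lemma}

Put $m:=d/2+1$ and $p(B,B'):=u(I(B,B'))^m$. We shall use the representation
\begin{equation}\label{layer}
p(B,B')=m\int_0^1a^{d/2}\,1_{\{u(I(B,B'))\ge a\}}\,da.
\end{equation}

\begin{lemma}\label{lem:int}
Suppose that \eqref{octave} holds, and write $Z=(z,t)$.
\begin{itemize}
\item[(i)] If $I(B_1,B_2)\ge2$ and $s$ is the smaller of the two radii, then
\[
\int_{\{t\le s\}}p(B_1,Z)\,p(Z,B_2)\,\nu(dZ)\le p(B_1,B_2).
\]
\item[(ii)] If $B$ has radius $s$, then
\[
\int_{\{t\ge s,\ I(B,Z)\ge-1\}}p(B,Z)\,\nu(dZ)\le\frac12.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $J=I(B_1,B_2)$, and fix $t\le s$ and $a,b\in(0,1]$. The set of centres $z$ for which $u_1\ge a$ and $u_2\ge b$ is the intersection of two closed balls centred at $x_1$ and $x_2$. By \eqref{three1} and Lemma~\ref{lem:lens}, its volume is at most $v_d(3t)^d\,(u(J)/(ab))^{d/2}$. By \eqref{three2}, it is empty unless $(a,b)$ lies in a set of area at most $864\,(t/s)^2u(J)$. So \eqref{layer} gives
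\[
\int p(B_1,Z)\,p(Z,B_2)\,dz\le864\,m^2\,v_d(3t)^d\,(t/s)^2\,p(B_1,B_2).
\]
Splitting $(0,s]$ into dyadic intervals, we have $\int_{(0,s]}v_dt^d(t/s)^2\mu(dt)\le\frac43\eta^*$. Finally,
\[
864\,m^2\,3^d\cdot\tfrac43\eta^*=288\,(d+2)^2\,3^d\eta^*\le1.
\]

(ii) Fix $t\ge s$ and $a\in(0,1]$. Let $A\ge3$ solve $u(A-1)=a$, so that $2Aa=54/(A+6)\le6$. The centres $z$ with $I(B,Z)\ge-1$ and $u(I(B,Z))\ge a$ form a spherical shell, whose squared radii are $(t-s)^2$ and $(t-s)^2+2tsA\le2t^2A$. By the mean value theorem, its volume is at most
\[
v_d\,\frac d2\,(2t^2A)^{d/2-1}\,2tsA\le\frac d2\cdot\frac st\,\Big(\frac6a\Big)^{d/2}v_dt^d.
\]
Also $\int_{[s,\infty)}v_dt^d(s/t)\mu(dt)\le2\eta^*$. By \eqref{layer}, the integral in (ii) is at most $md\,6^{d/2}\eta^*$, and this is less than $1/2$.
\end{proof}

\begin{defn}
A \textbf{link} from a ball $B$ to a ball $B'$ is a finite sequence of balls, defined recursively as follows. If $I(B,B')\le2$, the only link is the empty sequence. If $I(B,B')>2$, the links are the concatenations $(L,Z,L')$, where the radius of $Z$ is at most the radii of both $B$ and $B'$, $L$ is a link from $B$ to $Z$, and $L'$ is a link from $Z$ to $B'$.
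\end{defn}

A \emph{chain} is a sequence of distinct balls in which consecutive balls intersect. Consecutive balls of a link need not intersect, and a link retains only part of a chain.

\begin{lemma}\label{lem:link}
\begin{itemize}
\item[(i)] Let $B,Z_1,\ldots,Z_n,B'$ be a chain in which no $Z_i$ has a larger radius than $B$ or $B'$. Then some subsequence of $Z_1,\ldots,Z_n$ is a link from $B$ to $B'$.
\item[(ii)] If \eqref{octave} holds, then for all $B$ and $B'$,
\[
\sum_{j\ge0}\nu^{\otimes j}\big(\text{links from $B$ to $B'$ with $j$ balls}\big)\le p(B,B'),
\]
where the empty sequence has mass $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $I(B,B')\le2$, take the empty sequence. Otherwise $B$ and $B'$ are disjoint, so $n\ge1$. Split the chain at a $Z_i$ of largest radius, and apply induction on $n$ to the two parts.

(ii) Let $W_n(B,B')$ be the sum over $j\le n$. If $I(B,B')\le2$, then $W_n(B,B')=1=p(B,B')$. Otherwise $W_0(B,B')=0$ and, with $s$ the smaller of the two radii,
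\[
W_{n+1}(B,B')\le\int_{\{t\le s\}}W_n(B,Z)\,W_n(Z,B')\,\nu(dZ).
\]
Lemma~\ref{lem:int}(i) and induction give $W_n\le p$ for all $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
A \emph{$k$-ladder} is a sequence $(B_0,L_1,B_1,\ldots,L_k,B_k)$ in which the balls $B_0,\ldots,B_k$ have non-decreasing radii, $I(B_{i-1},B_i)\ge-1$, and $L_i$ is a link from $B_{i-1}$ to $B_i$. We require all the balls involved to be distinct balls of the Poisson process.

By Mecke's formula, Lemma~\ref{lem:link}(ii) and Lemma~\ref{lem:int}(ii), the expected number of $k$-ladders with $B_0$ centred in a given unit cube is at most $\lambda2^{-k}$. By translation invariance, the expected number with $B_k$ centred in that cube is the same. Hence, almost surely,
\begin{equation}\label{noladder}
\text{no ball is the first ball, or the last ball, of $k$-ladders for every $k$.}
\end{equation}

Suppose that $\Ci$ has an unbounded component. Bounded sets meet finitely many balls, so each ball of the process lies in one which is maximal under inclusion. The maximal balls have union $\Ci$, and their intersection graph is locally finite. So there is an infinite chain $Z_0,Z_1,\ldots$ of maximal balls, with radii $t_0,t_1,\ldots$, and any two of these balls have $I>-1$. Call $i$ a \emph{peak} if $t_j<t_i$ for all $j>i$.

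\medskip\noindent\textit{Case I. There are finitely many peaks.} Take $i_0$ beyond all the peaks, and let $i_{k+1}$ be the first $j>i_k$ with $t_j\ge t_{i_k}$. Lemma~\ref{lem:link}(i) applies to the part of the chain from $i_k$ to $i_{k+1}$. So $Z_{i_0}$ is the first ball of a $k$-ladder for every $k$.

\medskip\noindent\textit{Case II. There are infinitely many peaks $i_0<i_1<\cdots$.} Their radii decrease. Moreover $t_j\le t_{i_{k+1}}$ for $i_k<j<i_{k+1}$, since otherwise the last index of largest radius in this range would be a peak. Applying Lemma~\ref{lem:link}(i) to the chain read backwards from $i_k$, we see that $Z_{i_0}$ is the last ball of a $k$-ladder for every $k$.

\medskip Both cases contradict \eqref{noladder}.
\end{proof}

\section{Proof of Proposition~\ref{prop:super}}

In this section all constants are absolute. Let
\[
\delta:=\frac1{10d},\qquad\nu_0(dz,dt):=v_d^{-1}\,t^{-d-1}\,dz\,dt.
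\]
Given $J\in[5/4,71]$ and balls $B_i=(x_i,r_i)$, $i=1,2$, let $e$ be a unit vector along their axis (any fixed unit vector if $x_1=x_2$). Let $S_J(B_1,B_2)$ be the set of balls $(z,t)$ of the form
\begin{equation}\label{insert}
t=\frac{r_1r_2}{\alpha(r_1+r_2)},\qquad z=\frac{r_2x_1+r_1x_2}{r_1+r_2}+t(\tau e+w),
\end{equation}
where
\[
\frac{2(1-2\delta)}{\sqrt{J-1}}\le\alpha\le\frac{2(1-\delta)}{\sqrt{J-1}},\qquad|\tau|\le\frac\delta{12},\qquad w\perp e,\qquad|w|^2\le9-25\delta.
\]

\begin{lemma}\label{lem:insert}
We have $\nu_0(S_J(B_1,B_2))\ge c\,d^{-3/2}3^d$. If $I(B_1,B_2)\le J$, then every $Z\in S_J(B_1,B_2)$ satisfies
\[
I(B_i,Z)\le2\sqrt{J-1}-\delta/2\quad\text{for }i=1,2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:super} using Lemma~\ref{lem:insert}]
Let $J_0:=71$ and, as long as $J_k>5/4$, let
\[
J_{k+1}:=\max\big\{5/4,\ 2\sqrt{J_k-1}-\delta/2\big\}.
\]
For $1\le J\le71$ we have
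\[
J-2\sqrt{J-1}=\frac{(J-2)^2}{(1+\sqrt{J-1})^2}\ge\frac{(J-2)^2}{100}.
\]
So $J_k-J_{k+1}\ge\delta/2+(J_k-2)^2/100$ whenever $J_{k+1}>5/4$. Define $n$ by $J_{n-1}=5/4$, and put $J_n:=1$. At most $C\delta^{-1/2}$ indices have $|J_k-2|\le\sqrt\delta$, and at most $C(1+2^{-j}\delta^{-1/2})$ have $2^j\sqrt\delta<|J_k-2|\le2^{j+1}\sqrt\delta$. Only $O(\log d)$ values of $j\ge0$ occur, so
\begin{equation}\label{depth}
n\le C\sqrt d.
\end{equation}
Also, there is an absolute $k_0$ such that $J_k\le3$ whenever $k_0\le k\le n$.

Start from a sequence of two balls with radii in $[1,2]$ and $I\le J_0$. At stage $k=0,\ldots,n-1$, insert a ball of $S_{J_k}(B,B')$ between each two consecutive balls $B,B'$ of the current sequence. By Lemma~\ref{lem:insert}, consecutive balls have $I\le J_{k+1}$ after stage $k$. After $2^n-1$ insertions in all, consecutive balls intersect.

We check that this construction stays in a bounded region. In \eqref{insert} we always have $1/5\le\alpha\le4$, and $\alpha\ge5/4$ at the stages $k\ge k_0$. Moreover,
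\[
\min\{r_1,r_2\}/8\le t\le\min\{r_1,r_2\}/\alpha.
\]
Each pair considered at a stage $k\ge1$ contains a ball inserted at stage $k-1$. By induction, the radii which can occur at stage $k$ lie between $8^{-k-1}$ and $C_1(4/5)^k$, for some $C_1\ge2$. The centre in \eqref{insert} is within $3t$ of the segment $[x_1,x_2]$. So every centre which can occur is within $15C_1$ of the segment joining the two initial centres.

Now let $\Xi_{-1},\Xi_0,\ldots,\Xi_{n-1}$ be independent Poisson processes of balls, each with intensity measure $C_2d^23^{-d}\nu_0$ restricted to radii in $[8^{-n},C_1]$. The constant $C_2$ is chosen below. Regard $\Z^2$ as a subset of $\R^d$. For each $v\in\Z^2$ we select a ball of $\Xi_{-1}$ with radius in $[1,2]$ and centre within distance $3$ of $6v$. The set of such balls has $\nu_0$-measure at least $3^d/(2d)$. The balls selected at neighbouring sites have centres at most $12$ apart, and hence $I\le71$. For each edge of $\Z^2$ we try to join these two balls by the construction above, taking the balls of stage $k$ from $\Xi_k$. Whenever there is a choice, we select the ball of smallest radius. Call the edge open if all its $2^n+1$ selections can be made.

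Given the earlier stages, each selection fails with probability at most $\exp(-cC_2\sqrt d)$, by Lemma~\ref{lem:insert}. So an edge is closed with probability at most $(2^n+1)\exp(-cC_2\sqrt d)$. By \eqref{depth}, this tends to $0$ as $C_2\to\infty$, uniformly in $d$. The state of an edge $\{v,v'\}$ depends only on the balls centred within distance $3+15C_1$ of $[6v,6v']$, so the range of dependence is an absolute constant. Hence, for a large absolute $C_2$, there is an infinite open path with positive probability, and the superposition of the $n+1$ processes percolates.

This superposition is a Boolean model with bounded radii. Its volume density is
\[
(n+1)\,C_2d^23^{-d}\log(8^nC_1)\le C\,d^3\,3^{-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Integrating first over $z$ and then over $t$,
\[
\nu_0(S_J(B_1,B_2))=\frac{v_{d-1}}{v_d}\cdot\frac\delta6\,(9-25\delta)^{(d-1)/2}\,\log\frac{1-\delta}{1-2\delta}.
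\]
The first claim follows, since $v_{d-1}/v_d\ge c\sqrt d$ and $(1-25\delta/9)^d\ge1/2$.

For the second claim it suffices to take $i=1$. Let $T:=2\sqrt{J-1}\ge1$, $\beta:=r_1/(r_1+r_2)$ and $g:=|x_1-x_2|/(r_1+r_2)$. Since $I(B_1,B_2)\le J$,
\[
g^2\le1+\frac{2r_1r_2(J-1)}{(r_1+r_2)^2}\le36.
\]
From \eqref{insert} we have $|z-x_1|^2\le r_1^2g^2+2r_1tg|\tau|+t^2(9-24\delta)$. Therefore
\begin{align*}
I(B_1,Z)&\le\frac{r_1(g^2-1)}{2t}+\frac{t(8-24\delta)}{2r_1}+g|\tau|\\
&\le\beta\,\alpha(J-1)+(1-\beta)\,\frac{4(1-3\delta)}{\alpha}+\frac\delta2.
\end{align*}
By the choice of $\alpha$,
\[
\alpha(J-1)\le(1-\delta)T\qquad\text{and}\qquad\frac{4(1-3\delta)}\alpha\le\frac{1-3\delta}{1-2\delta}\,T\le(1-\delta)T.
\]
Hence $I(B_1,Z)\le(1-\delta)T+\delta/2\le T-\delta/2$.
\end{proof}

\begin{remark}\label{rem:three}
This computation shows where the number $3$ comes from. If each scale has volume density about $H^{-d}$, we must allow $|w|\le H$ in order to find a ball. With the best $\alpha$, and neglecting $\delta$, a gap $J$ is then replaced by two gaps $\sqrt{(H^2-1)(J-1)/2}$. This map lies strictly below the identity on $(1,\infty)$ exactly when $H<3$. At $H=3$ it has the fixed point $J=2$, which is the value at which links stop splitting.
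\end{remark}

\section{Appendix}

\begin{proof}[Proof of \eqref{three1}]
By scaling we take $t=1$, so that $r_1,r_2\ge1$. Write $x=I(B_1,Z)$, $y=I(B_2,Z)$ and $D=|x_1-x_2|$.

\medskip\noindent\textit{Reduction to $x,y\ge2$.} If $x<2$ and $y<2$, move $z$ directly away from the axis until one of them equals $2$. This increases $h$ and keeps $u_1=u_2=1$. Suppose next that $x<2\le y$; the other case is symmetric. Any centre $z$ with $x\le2$ satisfies
\[
|z-x_1|^2\le r_1^2+1+4r_1\le D^2,
\]
so the angle at $x_2$ between $z$ and $x_1$ is acute. Rotate $z$ about $x_2$, in a plane containing the axis, so as to increase this angle. Then $y$ is unchanged, and $x$ reaches $2$ while the angle is still acute. Up to that moment $h$ increases and $u_1=1$. So we may assume that $x,y\ge2$. With $P(x):=(x+1)(x+7)$, we have to prove that
\begin{equation}\label{goal}
3P(J)\,h^2\le P(x)P(y).
\end{equation}

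\noindent\textit{A formula for $h$.} Take $z=0$, and let $k_i:=1/r_i\in(0,1]$ and $a_i:=k_ix_i$. The definition of $I$ gives
\begin{gather*}
|a_1|^2=1+k_1^2+2k_1x,\qquad|a_2|^2=1+k_2^2+2k_2y,\\
a_1\cdot a_2=k_1k_2+k_2x+k_1y-J.
\end{gather*}
Put
\begin{gather*}
S:=k_1^2k_2^2D^2=k_1^2+k_2^2+2Jk_1k_2,\qquad Q:=x^2+y^2+2Jxy,\\
L:=k_1(x+Jy)+k_2(y+Jx).
\end{gather*}
Computing the area of the triangle $0,x_1,x_2$ in two ways,
\[
h^2S=|a_1|^2|a_2|^2-(a_1\cdot a_2)^2=S-(k_1y-k_2x)^2+2L-(J^2-1).
\]
Since $L^2-QS=(J^2-1)(k_1y-k_2x)^2$, this becomes
\begin{equation}\label{hformula}
h^2=1+\frac{Q}{J^2-1}-\frac{(J^2-1-L)^2}{(J^2-1)S}.
\end{equation}
We shall also use the identity
\begin{equation}\label{Fformula}
(J+1)\Big(1+\frac Q{J^2-1}\Big)=J+1+2xy+\frac{(x+y)^2}{J-1}=:F(J).
\end{equation}

\noindent\textit{Case I. $\zeta:=J-1-x-y\ge0$.} As $k_1,k_2\le1$, we have $S\le2(J+1)$ and $J^2-1-L\ge(J+1)\zeta$. Let $A:=x+1$ and $B:=y+1$. By \eqref{hformula} and \eqref{Fformula},
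\[
(J+1)h^2\le F(J)-\frac{(J+1)\zeta^2}{2(J-1)}=2AB-\frac{\zeta^2}2.
\]
Since $J+7=A+B+6+\zeta$, we obtain
\begin{align*}
3P(J)h^2&\le3(A+B+6+\zeta)\Big(2AB-\frac{\zeta^2}{2}\Big)\\
&\le6AB(A+B+6)+6AB\zeta-9\zeta^2\\
&\le6AB(A+B+6)+A^2B^2=P(x)P(y).
\end{align*}

\noindent\textit{Case II. $2\le J\le1+x+y$.} Dropping the last term of \eqref{hformula} gives
\[
3P(J)h^2\le3(J+7)F(J).
\]
For fixed $x$ and $y$ the right side is convex in $J>1$, so it suffices to bound it at the two endpoints. At $J=1+x+y$ it equals $6AB(A+B+6)\le P(x)P(y)$. At $J=2$ it equals $27(3+x^2+y^2+4xy)$, and with $X:=x-2\ge0$ and $Y:=y-2\ge0$,
\[
P(x)P(y)-27(3+x^2+y^2+4xy)=XY\big((X+12)(Y+12)-108\big)\ge0.
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{three2}]
Let $A:=1+\max\{2,I(B_1,Z),I(B_2,Z)\}$ and $b:=tA/s$. Then $\min\{u_1,u_2\}\le27/A^2$. Since $t\le s\le r_i$,
\[
|z-x_i|^2\le r_i^2+2r_itA=r_i^2+2r_isb\le r_i^2(1+2b).
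\]
By the triangle inequality and $(r_1+r_2)s\le2r_1r_2$,
\[
|x_1-x_2|^2\le r_1^2+r_2^2+2(r_1+r_2)sb+2r_1r_2(1+2b)\le r_1^2+r_2^2+2r_1r_2(1+4b).
\]
So $J-1\le4tA/s$. For $J\ge2$ we have $(J+1)(J+7)\le27(J-1)^2$, that is, $u(J)\ge(J-1)^{-2}$. Hence
\[
\frac{27}{A^2}\le\frac{432\,t^2}{s^2(J-1)^2}\le432\,(t/s)^2\,u(J).\qedhere
\]
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 817--835.

Biskup, M. (2004). On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32, 2938--2977.

Consiglio, R., Baker, D.R., Paul, G. and Stanley, H.E. (2003). Continuum percolation thresholds for mixtures of spheres of different sizes. \emph{Physica A} 319, 49--55.

Dhar, D. (1997). On the critical density for continuum percolation of spheres of variable radii. \emph{Physica A} 242, 341--346.

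Franceschetti, M., Penrose, M.D. and Rosoman, T. (2011). Strict inequalities of critical values in continuum percolation. \emph{J. Stat. Phys.} 142, 460--486.

Ghosh, P.P. and Roy, R. (2018). Criticality and covered area fraction in confetti and Voronoi percolation. arXiv:1803.03307.

Gilbert, E.N. (1961). Random plane networks. \emph{J. Soc. Indust. Appl. Math.} 9, 533--543.

Gou\'er\'e, J.-B. (2008). Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36, 1209--1220.

Gou\'er\'e, J.-B. and Marchand, R. (2016). Nonoptimality of constant radii in high-dimensional continuum percolation. \emph{Ann. Probab.} 44, 307--323. arXiv:1409.7331.

Gou\'er\'e, J.-B. and Marchand, R. (2018). Continuum percolation in high dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 1778--1804. arXiv:1108.6133.

Gracar, P., L\"uchtrath, L. and M\"orters, P. (2021). Percolation phase transition in weight-dependent random connection models. \emph{Adv. Appl. Probab.} 53, 1090--1114.

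Kert\'esz, J. and Vicsek, T. (1982). Monte Carlo renormalization group study of the percolation problem of discs with a distribution of radii. \emph{Z. Phys. B} 45, 345--350.

Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process.} Cambridge University Press.

Liggett, T.M., Schonmann, R.H. and Stacey, A.M. (1997). Domination by product measures. \emph{Ann. Probab.} 25, 71--95.

Meester, R. and Roy, R. (1996). \emph{Continuum Percolation.} Cambridge University Press.

Meester, R., Roy, R. and Sarkar, A. (1994). Nonuniversality and continuity of the critical covered volume fraction in continuum percolation. \emph{J. Stat. Phys.} 75, 123--134.

Menshikov, M.V., Popov, S.Yu. and Vachkovskaia, M. (2001). On the connectivity properties of the complementary set in fractal percolation models. \emph{Probab. Theory Related Fields} 119, 176--186.

Penrose, M.D. (1996). Continuum percolation and Euclidean minimal spanning trees in high dimensions. \emph{Ann. Appl. Probab.} 6, 528--544.

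Quintanilla, J.A. and Ziff, R.M. (2007). Asymmetry in the percolation thresholds of fully penetrable disks with two different radii. \emph{Phys. Rev. E} 76, 051115.

\endgroup
\end{document}
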